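\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Proj}{Proj}

\newcommand\Mo[1]{\overline{M}_{0,#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
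\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}
\title{Fibrations of $\Mo{n}$, conformal blocks and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14H10; Secondary 14D06, 14D07, 17B67}
\keywords{Moduli space of curves, pointed rational curves, fibration,
forgetful morphism, conformal blocks, period map}
\maketitle

\section*{Introduction}

The moduli spaces $\overline{M}_{g,n}$ of stable pointed curves are linked to
one another by the maps that forget some of the markings. A basic question about
their biregular geometry is whether these maps account for all \emph{fibrations},
that is, all surjective morphisms with connected fibers onto normal projective
varieties of smaller dimension. In genus at least two Gibney, Keel and Morrison
showed that they do.

\begin{theoremn}[\cite{GKM}]
For $g\geq 2$ and $n\geq 1$, every non constant fibration of $\overline{M}_{g,n}$
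is a forgetful map followed by a birational morphism.
\end{theoremn}

In genus zero there are more fibrations, because different sets of markings can
have independent moduli. For $S\subseteq\{1,\ldots,n\}$ with $|S|\geq4$, let
$\pi_S:\Mo{n}\to\Mo{S}$ be the map that keeps the markings in $S$. A family $\cS$
of such sets gives a \emph{forgetful morphism}
$$\psi_\cS=\prod_{S\in\cS}\pi_S:\Mo{n}\to P_\cS=\prod_{S\in\cS}\Mo{S}.$$
We call $\cS$ \emph{strict} if
$$(**)\qquad \Big|\bigcup_{S\in\cC}S\Big|-3>\sum_{S\in\cC}(|S|-3)
\quad\text{for all $\cC\subseteq\cS$ with at least two members.}$$
The condition comes from the paper \cite{BM2} of Bruno and Mella, who found
forgetful morphisms whose fibers are curves of arbitrarily large genus. They
proposed the following, which we state in the form in which they prove its known
cases.

\begin{conjecture}[\cite{BM2}]
Every fibration of $\Mo{n}$ is a surjective forgetful morphism followed by a
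birational morphism.
\end{conjecture}

For fibrations over a curve this is the main step in their computation of the
automorphism group of $\Mo{n}$ \cite{BM1}. In \cite{BM2} they treat fibrations over
a surface, the range $n\leq7$, and fibrations whose general fiber is a linear space
in one of Kapranov's models \cite{Ka}. For large $n$ the nef cone of $\Mo{n}$ is
unknown, and Alexeev has recently disproved its conjectural description \cite{Al}.

This paper approaches the problem through the boundary divisors that dominate the
base. Such a divisor is a product $M'\times M''$ of two smaller moduli spaces, and
we ask whether the base inherits this decomposition. We say that
$f:\Mo{n}\to X$ \emph{factorizes along} $M'\times M''$ if its restriction is a
product map followed by an injective morphism. Our main Theorem says that this
property decides the Conjecture.

\begin{theoremn}\label{th:A}
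Let $f:\Mo{n}\to X$ be a surjective morphism onto a projective variety, which
factorizes along every boundary divisor dominating $X$. Then $f=h\circ\psi_\cS$
for a unique strict family $\cS$ and a generically finite morphism $h$.

A fibration satisfies the Conjecture if and only if it factorizes along every
boundary divisor dominating its base.
\end{theoremn}

We do not prove that all fibrations factorize, so the Conjecture in full remains
open. We do prove it, for every $n$ and in every dimension, for the morphisms that
come from conformal field theory and from Hodge theory.

A simple Lie algebra, a level and $n$ weights determine a vector bundle of
conformal blocks on $\Mo{n}$ \cite{TUY}. Fakhruddin observed that these bundles are
globally generated \cite{Fa}, so their first Chern classes, the \emph{conformal
blocks divisors}, are base point free. In Section~\ref{sec:cb} we deduce from
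Theorem~\ref{th:A}:

\begin{theoremn}\label{th:B}
Let $D$ be a positive rational combination of conformal blocks divisors on
$\Mo{n}$, for arbitrary simple Lie algebras, levels and weights. There is a unique
strict family $\cS$ such that
$$D=\sum_{S\in\cS}\pi_S^*D_S$$
with each $D_S$ big and semiample on $\Mo{S}$. Either $D$ is big, or the fibration
it defines satisfies the Conjecture.
\end{theoremn}

Identifying the general fiber of a fibration does not yet give the Conjecture. The
Stein factorization of a forgetful morphism could be non trivial, or the morphism
could lift to a blow-up of its target. Section~\ref{sec:forg} shows that neither
happens for a strict family.

\begin{theoremn}\label{th:C}
If $\cS$ is strict, then $\psi_\cS$ has connected fibers, and every morphism from
$\Mo{n}$ to a projective variety that contracts the general fiber of $\psi_\cS$
factors through $\psi_\cS$. A fibration satisfies the Conjecture as soon as its
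general fiber is a component of a general fiber of some forgetful morphism.
\end{theoremn}

We rely here on the criterion for the surjectivity of $\psi_\cS$. It was proved in
\cite{CT} for sets with a common marking and in \cite{JK} for sets of four
markings; the general case was stated in \cite{BM2} and proved by Brakensiek, Eur,
Larson and Li \cite{BELL}. Connectedness is checked for one series of examples in
\cite{BM2}. The closest general result we know is the theorem of Lubbes, Makhul,
Schicho and Warren \cite{LMSW} on the components of the space of planar
configurations with prescribed generic distances.

Finally, in Section~\ref{sec:hodge} we combine Theorem~\ref{th:C} with a lemma on
the mapping class group to treat period maps.

\begin{theoremn}\label{th:D}
For every polarized integral variation of Hodge structure on $M_{0,n}$ there is a
unique strict family $\cS$ such that the period map is constant on the general
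fiber of $\psi_\cS$ and has generic rank $\dim P_\cS$.

In particular, a morphism from $\Mo{n}$ to $\overline{M}_g$, $g\geq2$, or to the
Satake compactification of $A_g$, which over $M_{0,n}$ classifies a family of smooth
curves or of principally polarized abelian varieties, is a surjective forgetful
morphism followed by a morphism that is generically finite onto its image.
\end{theoremn}

\section{Preliminaries}\label{sec:prel}

The ground field is $\mathbb C$. We assume $n\geq5$, the statements being trivial
otherwise. We write $N=\{1,\ldots,n\}$ and $I^*=N\setminus I$, and $N^1$ denotes
real divisor classes modulo numerical equivalence.

The variety $\Mo{S}$ is smooth, projective and rational, hence simply connected,
and its interior $M_{0,S}$ is affine. The map $\pi_S$ is a composition of universal
curves, so it is flat with reduced fibers. For $2\leq|I|\leq n-2$ there is a
boundary divisor
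$$E_I=E_{I^*}\cong\Mo{I\cup\{\bullet\}}\times\Mo{I^*\cup\{\bullet\}}.$$
We call $I$ and $I^*$ its \emph{sides}. Each side corresponds to one factor.

\begin{definition}
Let $S\subseteq N$ with $|S|\geq4$. The divisor $E_I$ \emph{splits} $S$ if each
side contains at least two elements of $S$. Otherwise exactly one side contains at
least $|S|-1$ elements of $S$, and we say that $S$ \emph{lies on} that side.
\end{definition}

The preimage under $\pi_S$ of the boundary of $\Mo{S}$ is the union of the divisors
that split $S$. If $S$ lies on one side of $E_I$, the restriction of $\pi_S$ to
$E_I$ factors through the projection onto the corresponding factor.

Let $\Psi_i$ be the class of the cotangent line at the $i$-th marking, and put
$E_{\{i\}}=E_{\{i\}^*}=-\Psi_i$. To a real function $b$ on the subsets of $N$, with
$b(I)=b(I^*)$ and $b(\emptyset)=0$, we attach the class
$$D_b=\sum b(I)E_I,$$
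where the sum runs over the unordered partitions $\{I,I^*\}$ of $N$ into two non
empty parts. A partition of $N$ into four non empty parts determines the class
$R(A_1,A_2,A_3,A_4)$ of an F-curve, that is, of a one dimensional boundary stratum.
The following facts are standard, see \cite{Ke}, \cite{KM}, \cite{GKM} and, for the
use of set functions, \cite{Fe}.

\begin{proposition}\label{pic}
Every class in $N^1(\Mo{n})$ has the form $D_b$, and a class of degree zero on all
F-curves is zero. Moreover:
\begin{itemize}
\item[(i)] for $i\neq j$, the class $\Psi_i+\Psi_j$ is the sum of the boundary
divisors having $i$ and $j$ on different sides;
\item[(ii)] $D_b\cdot R(A_1,A_2,A_3,A_4)=
b(A_1\cup A_2)+b(A_1\cup A_3)+b(A_2\cup A_3)-\sum_{k=1}^4b(A_k)$;
\item[(iii)] if $b(I)$ depends only on $I\cap S$, then $D_b$ is a pullback by
$\pi_S$ when $|S|\geq4$, and is zero when $|S|\leq3$.
\end{itemize}
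\end{proposition}

\begin{definition}
Let $f$ be a morphism from $\Mo{n}$ to a projective variety. We denote by $F_f$ the
connected component, through a general point of $\Mo{n}$, of the fiber of $f$. A
boundary divisor is \emph{horizontal} for $f$ if it has the same image as $\Mo{n}$.
If $\dim F_f>0$, a \emph{general curve} of $F_f$ is a general complete intersection
curve of very ample divisors on $F_f$.
\end{definition}

The variety $F_f$ is smooth and irreducible, and the only boundary divisors that it
can meet are the horizontal ones. A general curve of $F_f$ is irreducible and meets
$M_{0,n}$, and a morphism to a projective variety contracts it only if it contracts
$F_f$.

The next Lemma is used in the proofs of both Theorem~\ref{th:A} and
Theorem~\ref{th:C}.

\begin{lemma}\label{lem:e}
Let $C\subset\Mo{n}$ be a complete irreducible curve meeting $M_{0,n}$. Choose one
side of each boundary divisor that meets $C$, and let $\cH$ be the set of chosen
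sides. Put $m_I=E_I\cdot C>0$ for $I\in\cH$, and
$$e_i=\frac12\Big(\sum_{I\in\cH,\ i\in I}m_I-\Psi_i\cdot C\Big).$$
Then for $i\neq j$ we have
\begin{equation}\label{eq:e}
e_i+e_j=\sum_{I\in\cH,\ i,j\in I}m_I.
\end{equation}
If $|S|\geq4$ and $e_i=0$ for all $i\in S$, then $\pi_S$ contracts $C$.
\end{lemma}
\begin{proof}
By Proposition~\ref{pic}(i), with all sums taken over $I\in\cH$,
$$(\Psi_i+\Psi_j)\cdot C=\sum_{i\in I}m_I+\sum_{j\in I}m_I-2\sum_{i,j\in I}m_I,$$
which is (\ref{eq:e}). If $e_i=0$ on $S$, then no member of $\cH$ contains two
elements of $S$. So no boundary divisor meeting $C$ splits $S$, and the complete
variety $\pi_S(C)$ is contained in the affine variety $M_{0,S}$.
\end{proof}

We will also need the positivity of Kapranov degrees.

\begin{theorem}[{\cite[Theorem A]{BELL}}]\label{th:bell}
Let $S_1,\ldots,S_{n-3}$ be subsets of $N$, not necessarily distinct, and let
$i_j\in S_j$. Assume that
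$$(*)\qquad\Big|\bigcup_{j\in J}S_j\Big|\geq|J|+3
\quad\text{for every non empty set of indexes $J$.}$$
Then the intersection number of the classes $\pi_{S_j}^*\Psi_{i_j}$ is positive.
\end{theorem}

\begin{corollary}\label{cor:rank}
If a list $S_1,\ldots,S_r$ satisfies $(*)$, the image of $\prod_j\pi_{S_j}$ has
dimension at least $r$.
\end{corollary}
\begin{proof}
We have $r\leq n-3$, and $(*)$ is preserved when we append $n-3-r$ copies of $N$.
So the product of the first $r$ classes in Theorem~\ref{th:bell} is not zero. These
classes are pulled back from the image.
\end{proof}

\section{Forgetful fibrations}\label{sec:forg}

A \emph{family} is a set of subsets of $N$, each with at least four elements. For a
family $\cS$ we put $r(\cS)=\dim P_\cS=\sum_{S\in\cS}(|S|-3)$. The families
$\emptyset$ and $\{N\}$ are strict, and they give the constant map and the identity.
No member of a strict family contains another one.

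Strict families index the flats of the third Dilworth truncation of the Boolean
matroid, as recalled in \cite[\S2.1]{BELL}. We first give the geometric form of this
fact.

\begin{lemma}\label{lem:flat}
\begin{itemize}
\item[(i)] If $\cS$ is strict, then $\psi_\cS$ is surjective. For $|T|\geq4$, the
map $\pi_T$ contracts $F_{\psi_\cS}$ if and only if $T$ is contained in a member
of $\cS$.
\item[(ii)] For every family $\cT$ there is a strict family $\overline\cT$ with
$F_{\psi_{\overline\cT}}=F_{\psi_\cT}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) List each $S\in\cS$ exactly $|S|-3$ times. By $(**)$ this list satisfies $(*)$,
so $\psi_\cS$ is surjective by Corollary~\ref{cor:rank}. If $T$ is contained in a
member of $\cS$, then $\pi_T$ factors through $\psi_\cS$. Suppose that it is not,
and append $T$ to the list. A sublist involving $T$ and the members of
$\cD\subseteq\cS$ has length at most $r(\cD)+1$, and
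$$\Big|T\cup\bigcup_{S\in\cD}S\Big|\geq r(\cD)+4.$$
Indeed this follows from $|T|\geq4$ if $\cD$ is empty, from $T\not\subseteq S$ if
$\cD=\{S\}$, and from $(**)$ otherwise. Hence the image of $\psi_\cS\times\pi_T$ has
dimension greater than $r(\cS)$, and $\pi_T$ does not contract $F_{\psi_\cS}$.

(ii) Let $\overline\cT$ consist of the maximal sets $S$, with $|S|\geq4$, such that
$\pi_S$ contracts $F_{\psi_\cT}$. Each member of $\cT$ is contained in one of these,
so $F_{\psi_{\overline\cT}}=F_{\psi_\cT}$. Suppose that $\overline\cT$ is not strict.
Let $\cC\subseteq\overline\cT$ be a minimal subfamily violating $(**)$, and let $U$
be the union of its members. List each $S\in\cC$ exactly $|S|-3$ times, and keep
only $|U|-3$ entries of the list. The result satisfies $(*)$: a sublist either
involves all members of $\cC$, and then has union $U$, or involves a proper
subfamily, and then we use minimality. By Corollary~\ref{cor:rank} the map
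$\Mo{U}\to P_\cC$ is generically finite onto its image. Therefore $\pi_U$ contracts
$F_{\psi_\cT}$, against the maximality of the members of $\cC$.
\end{proof}

Let $\cS$ be strict. A boundary divisor that is horizontal for $\psi_\cS$ maps onto
every factor of $P_\cS$, so it splits no member of $\cS$. It therefore divides $\cS$
in two, according to the side on which each member lies. There are enough horizontal
divisors to divide every subfamily.

\begin{lemma}\label{lem:sep}
Let $\cS$ be strict and let $\cC\subseteq\cS$ have at least two members. Then there
is a horizontal divisor for $\psi_\cS$ with members of $\cC$ lying on both sides.
\end{lemma}
\begin{proof}
The union $U$ of the members of $\cC$ is contained in no member of $\cS$. By
Lemma~\ref{lem:flat}(i), $F_{\psi_\cS}$ has positive dimension and its general curve
$C$ is not contracted by $\pi_U$.

Suppose that the statement fails. For each boundary divisor meeting $C$, choose the
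side on which no member of $\cC$ lies. The chosen sides meet each $S\in\cC$ in at
most one element. By (\ref{eq:e}) we get $e_i+e_j=0$ for all distinct $i,j\in S$,
and since $|S|\geq3$ this forces $e_i=0$ on $S$. So $e_i=0$ on $U$, and $\pi_U$
contracts $C$ by Lemma~\ref{lem:e}, a contradiction.
\end{proof}

\begin{theorem}\label{th:rigid}
Let $\cS$ be strict, and suppose that $\psi_\cS=q\circ p$, where $p:\Mo{n}\to Y$ is
a surjective morphism onto a normal projective variety and $q:Y\to P_\cS$ is
generically finite. Then $q$ is an isomorphism.
\end{theorem}
\begin{proof}
Write $\psi=\psi_\cS$ and $P=P_\cS$. Call a prime divisor of $Y$ \emph{critical} if
$q$ is not \'etale at its generic point. It is enough to show that there is no
critical divisor. Indeed, the finite part of the Stein factorization of $q$ is then
\'etale by purity of the branch locus, and it is an isomorphism because $P$ is
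simply connected. So $q$ is a birational morphism onto a smooth variety with no
exceptional divisor, hence an isomorphism.

Suppose that $\Theta$ is critical, and put $Z=q(\Theta)$. Let $\cC$ be the set of
those $S\in\cS$ for which $Z$ is not a union of fibers of the projection
$P\to P_{\cS\setminus\{S\}}$. Then
$$Z=Z_0\times P_{\cS\setminus\cC}$$
for some $Z_0\subset P_\cC$, and $\cC$ is not empty since $Z\neq P$. Note that $Y$ is
smooth at the generic point of $\Theta$. Consequently any variety that maps onto $Y$
contains a prime divisor dominating $\Theta$.

Assume first that $\cC$ has at least two members. Let $E=M'\times M''$ be a
horizontal divisor given by Lemma~\ref{lem:sep}. Grouping the members of $\cS$ by the
side on which they lie, we get
$$\psi|_E=\psi'\times\psi'':M'\times M''\to P'\times P''=P,$$
with $\psi'$ and $\psi''$ surjective. As $\dim Y=\dim P$, the divisor $E$ maps onto
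$Y$. Let $\Xi\subset E$ be a prime divisor with $p(\Xi)=\Theta$. Since $\Theta$ is
critical, the differential of $\psi|_E$ is not surjective at the general point of
$\Xi$. By generic smoothness, $\psi'$ and $\psi''$ are submersions outside proper
closed subsets $B'$ and $B''$, so
$$\Xi\subseteq(B'\times M'')\cup(M'\times B'').$$
Exchanging the factors if necessary, we find $\Xi=\Xi'\times M''$, and hence
$Z=\psi'(\Xi')\times P''$. This is impossible, because some factor of $P''$
corresponds to a member of $\cC$.

Therefore $\cC=\{S\}$. Let now $\Xi\subset\Mo{n}$ be a prime divisor with
$p(\Xi)=\Theta$. It is contained in $\pi_S^{-1}(Z_0)$. Since $\pi_S$ is flat, $Z_0$
is a divisor. Since the fibers of $\pi_S$ are reduced, so is the divisor
$\psi^*Z=\pi_S^*Z_0$. Thus $\Theta$ dominates the divisor $Z$ and has multiplicity
one in $q^*Z$. This means that $\Theta$ is not critical.
\end{proof}

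\begin{corollary}\label{cor:descent}
If $\cS$ is strict, then $\psi_\cS$ has connected fibers, and every morphism $f$
from $\Mo{n}$ to a projective variety that contracts $F_{\psi_\cS}$ factors through
$\psi_\cS$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:rigid} first to the Stein factorization of $\psi_\cS$, and
then to the normalization of the image of $\psi_\cS\times f$.
\end{proof}

\begin{definition}
A morphism $f$ from $\Mo{n}$ to a projective variety is \emph{of forgetful type} if
$f=h\circ\psi_\cS$, with $\cS$ strict and $h$ generically finite onto its image.
\end{definition}

The family $\cS$ is then unique: by Lemma~\ref{lem:flat}(i) it consists of the
maximal sets $S$ such that $\pi_S$ contracts $F_f$. If $f$ is a fibration, then $h$
has connected fibers, so it is birational.

\begin{corollary}\label{cor:type}
A morphism $f$ from $\Mo{n}$ to a projective variety is of forgetful type if and
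only if $F_f=F_{\psi_\cT}$ for some family $\cT$. A fibration satisfies the
Conjecture if and only if it is of forgetful type.
\end{corollary}
\begin{proof}
If $F_f=F_{\psi_\cT}$, then $f=h\circ\psi_{\overline\cT}$ by
Lemma~\ref{lem:flat}(ii) and Corollary~\ref{cor:descent}, and $h$ is generically
finite onto its image by a dimension count. The converse is clear. If a fibration
$f$ is a surjective $\psi_\cT$ followed by a birational morphism, then
$F_f=F_{\psi_\cT}$, and the last statement follows.
\end{proof}

Corollaries \ref{cor:descent} and \ref{cor:type} prove Theorem~\ref{th:C}.

\begin{remark}
In terms of function fields, Lemma~\ref{lem:flat}(ii) and
Corollary~\ref{cor:descent} show that the algebraic closure in
$\mathbb C(M_{0,n})$ of a subfield generated by cross-ratios is again generated by
cross-ratios.
\end{remark}

\section{Factorizing fibrations}\label{sec:fact}

\begin{definition}\label{def:fact}
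Let $E=M'\times M''$ be a boundary divisor, with its two factors. A morphism
$f:\Mo{n}\to X$ \emph{factorizes along} $E$ if there are surjective morphisms
$f':M'\to X'$ and $f'':M''\to X''$ onto projective varieties, and an injective
morphism $\iota:X'\times X''\to X$, such that $f|_E=\iota\circ(f'\times f'')$.
\end{definition}

The condition is empty for the divisors $E_{\{i,j\}}$, where one factor is a point.
We will use it to show that the extremal nef classes of $X$ are trivial on one
factor of each horizontal divisor. The next Proposition identifies such classes.

\begin{proposition}\label{prop:key}
Let $D\in N^1(\Mo{n})$ be a non zero nef class, and let $C$ be a complete
irreducible curve meeting $M_{0,n}$, with $D\cdot C=0$. Assume that every boundary
divisor meeting $C$ has a factor on which $D$ is numerically trivial. Then there is
a set $S$, with $|S|\geq4$, such that $D$ is a pullback by $\pi_S$ and $\pi_S$
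contracts $C$.
\end{proposition}
\begin{proof}
Write $D=D_b$. Let $\delta_{ij}(I)$ be $1$ if $I$ contains exactly one of $i,j$, and
$0$ otherwise. By Proposition~\ref{pic}(i), adding $t\delta_{ij}$ to $b$ does not
change $D$. It changes $b(\{k\})+b(\{l\})-b(\{k,l\})$ by $2t$ if $\{k,l\}=\{i,j\}$,
and leaves it unchanged for the other pairs. So, with $a_i=b(\{i\})$, we may assume
that $b(\{i,j\})=a_i+a_j$ for all $i\neq j$. Define
$$\epsilon(I)=\sum_{i\in I}a_i-b(I).$$
This function vanishes on sets with at most two elements, and
Proposition~\ref{pic}(ii) becomes
\begin{equation}\label{eq:F}
D\cdot R(A_1,A_2,A_3,A_4)=\epsilon(A_1\cup A_2\cup A_3)
-\sum_{k<l\leq3}\epsilon(A_k\cup A_l)+\sum_{k\leq3}\epsilon(A_k).
\end{equation}

For distinct $i,j\notin A$ we have
\begin{equation}\label{eq:super}
\epsilon(A\cup\{i,j\})-\epsilon(A\cup\{i\})\geq\epsilon(A\cup\{j\})-\epsilon(A).
\end{equation}
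Indeed, if $A$ is empty both sides are zero, and if $A\cup\{i,j\}=N$ both sides equal
$2a_j$. In the other cases apply (\ref{eq:F}) with $A_1=A$, $A_2=\{i\}$, $A_3=\{j\}$,
and use that $D$ is nef. So the increment $\epsilon(A\cup\{j\})-\epsilon(A)$ is non
decreasing in $A$. Comparing with $A=\emptyset$ and $A=\{j\}^*$ we get
\begin{equation}\label{eq:incr}
0\leq\epsilon(A\cup\{j\})-\epsilon(A)\leq2a_j\qquad(j\notin A).
\end{equation}
In particular $a_j\geq0$, and if $a_j=0$ then $b(A\cup\{j\})=b(A)$ for all $A$. Put
$$S=\{j\in N\ :\ a_j>0\}.$$
Then $b(I)$ depends only on $I\cap S$. As $D\neq0$, Proposition~\ref{pic}(iii) shows
that $|S|\geq4$ and that $D$ is a pullback by $\pi_S$.

Next we show that
\begin{equation}\label{eq:polygon}
\sum_{i\neq j}a_i-a_j=\epsilon(\{j\}^*)>0\qquad\text{for every $j$.}
\end{equation}
Otherwise, by (\ref{eq:incr}), the function $\epsilon$ vanishes on all subsets of
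$\{j\}^*$. Numbering the parts of an F-curve so that $j\in A_4$, we see from
(\ref{eq:F}) that $D$ has degree zero on all F-curves. This contradicts $D\neq0$.

For each boundary divisor meeting $C$, choose a side $I$ such that $D$ is trivial on
the corresponding factor, and use the notation of Lemma~\ref{lem:e}. An F-curve
class with $A_1\cup A_2\cup A_3\subseteq I$ is represented in that factor, so the
right hand side of (\ref{eq:F}) vanishes for it. By induction on the cardinality,
$\epsilon$ vanishes on all subsets of $I$. Thus $b(I)=\sum_{i\in I}a_i$ for every
$I\in\cH$, and
\begin{equation}\label{eq:zero}
0=D\cdot C=\sum_{I\in\cH}m_Ib(I)-\sum_ia_i\,\Psi_i\cdot C=2\sum_ia_ie_i.
\end{equation}
Suppose that $e_j=-t<0$ for some $j$. By (\ref{eq:e}) we have $e_i\geq t$ for all
$i\neq j$, and (\ref{eq:polygon}) gives
$$\sum_ia_ie_i\geq t\Big(\sum_{i\neq j}a_i-a_j\Big)>0,$$
against (\ref{eq:zero}). Hence all the $e_i$ are non negative, and (\ref{eq:zero})
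gives $e_i=0$ for $i\in S$. By Lemma~\ref{lem:e}, $\pi_S$ contracts $C$.
\end{proof}

\begin{theorem}\label{th:fact}
Let $f:\Mo{n}\to X$ be a surjective morphism onto a projective variety. If $f$
factorizes along every horizontal boundary divisor, then $f$ is of forgetful type.
\end{theorem}
\begin{proof}
If $f$ is constant or generically finite, take $\cS=\emptyset$ or $\cS=\{N\}$. So we
assume $0<\dim X<n-3$.

For a horizontal divisor $E=M'\times M''$, the morphism $\iota$ of
Definition~\ref{def:fact} is bijective, hence finite and birational. Replacing $X$,
$X'$ and $X''$ by their normalizations, which does not change $F_f$, we may assume
that for each horizontal $E$ there is an isomorphism $X\cong X'\times X''$ under
which $f|_E=f'\times f''$.

Fix such an $E$. For $A\in N^1(X)$, restrict $A$ to a slice $X'\times\{pt\}$ and
pull it back to $X$ by the first projection. Call the result $A'$, and define $A''$
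in the same way. Since $M'$ and $M''$ are rational, $N^1(E)=N^1(M')\oplus N^1(M'')$.
The pullback of $A-A'-A''$ to $E$ is trivial on both factors, hence zero. As $E$
maps onto $X$, we get
$$A=A'+A''.$$
If $A$ is nef, so are $A'$ and $A''$, and if both are non zero they are not
proportional. Therefore, if $A$ spans an extremal ray of $\Nef(X)$, one of them
vanishes, and $f^*A$ is numerically trivial on one factor of $E$.

This holds for every horizontal $E$. So Proposition~\ref{prop:key} applies to
$D=f^*A$ and a general curve of $F_f$, for every extremal $A$. Let $\cT$ be the
family of all sets $S$ such that $\pi_S$ contracts $F_f$. We conclude that $f^*A$ is
a pullback by $\psi_\cT$.

The cone $\Nef(X)$ is closed and contains no line, so it is generated by its
extremal rays. Hence the pullback by $f$ of an ample class is a pullback by
$\psi_\cT$, and $f$ contracts $F_{\psi_\cT}$. By definition $\psi_\cT$ contracts
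$F_f$. Thus $F_f=F_{\psi_\cT}$, and Corollary~\ref{cor:type} applies.
\end{proof}

For the converse we recall a well known fact.

\begin{lemma}\label{lem:prod}
Let $W'$ and $W''$ be smooth projective rational varieties, and let
$u:W'\times W''\to X$ be a surjective morphism, with connected general fiber, onto a
normal projective variety. Then $X=X'\times X''$ and $u=u'\times u''$, for surjective
morphisms $u':W'\to X'$ and $u'':W''\to X''$.
\end{lemma}
\begin{proof}
The pullback of a very ample line bundle has the form $L'\boxtimes L''$, with $L'$
and $L''$ globally generated. Since $u_*\cO=\cO_X$,
$$X=\Proj\bigoplus_{m\geq0}H^0(W',mL')\otimes H^0(W'',mL''),$$
which is the product of the varieties defined by the section rings of $L'$ and
$L''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Theorem~\ref{th:fact} and Corollary~\ref{cor:type}, it remains to show that a
fibration $f=h\circ\psi_\cS$, with $\cS$ strict and $h$ birational, factorizes along
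every horizontal divisor $E$. This divisor is also horizontal for $\psi_\cS$. As in
the proof of Theorem~\ref{th:rigid}, $\psi_\cS|_E$ is a product map onto
$P'\times P''=P_\cS$. Now apply Lemma~\ref{lem:prod} to $h$.
\end{proof}

\begin{corollary}\label{cor:conn}
Let $f$ be a fibration such that $F_f\cap E_I$ is connected or empty whenever
$3\leq|I|\leq n-3$. Then $f$ satisfies the Conjecture.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:prod} to the restriction of $f$ to each horizontal $E_I$ in this
range, and then Theorem~\ref{th:A}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:conn} contains the theorem of Bruno and Mella on linear
fibrations \cite[Theorem 2]{BM2}. Suppose that the Kapranov map defined by $\Psi_i$
sends $F_f$ onto a linear space $L\subset\PP^{n-3}$. Take $I$ with $i\notin I$, and
let $V$ be the image of $E_I$, which is a linear space. The union of $M_{0,n}$ and the
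open stratum of $E_I$ is an open subset of the blow-up of $\PP^{n-3}$ along $V$.
Since $F_f$ is transverse to all strata, $F_f\cap E_I$ is either empty or birational
to the exceptional divisor of the blow-up of $L$ along $L\cap V$. The latter is
irreducible.
\end{remark}

\begin{remark}
By Theorem~\ref{th:A}, a counterexample to the Conjecture must mix the two factors
of some horizontal divisor, as the quotient map $\PP^1\times\PP^1\to\PP^2$ does. We
do not know how to exclude this for an arbitrary fibration.
\end{remark}

\section{Fibrations from conformal blocks}\label{sec:cb}

Let $\fg$ be a simple Lie algebra, let $\ell$ be a positive integer, and let
$\Lambda_\ell$ be the finite set of dominant integral weights of level at most
$\ell$. We write $V_\mu$ for the irreducible representation with highest weight
$\mu$, and $V_{\mu^*}$ for its dual. For
$\lambda=(\lambda_1,\ldots,\lambda_n)\in\Lambda_\ell^n$ put
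$$V_\lambda=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n},\qquad
A_\lambda=V_\lambda/\fg V_\lambda.$$
Let $\VV_\lambda$ be the vector bundle of conformal blocks on $\Mo{n}$, taken in the
form of coinvariants as in \cite{Fa}. Its fibers are quotients of a tensor product of
integrable modules of level $\ell$, whose degree zero part is $V_\lambda$. We use two
of its properties.

\begin{theorem}[{\cite[Lemma 2.5]{Fa}, \cite[\S2.2]{TUY}}]\label{th:tuy}
\begin{itemize}
\item[(i)] The inclusion of the degree zero part induces a surjection
$A_\lambda\otimes\cO\to\VV_\lambda$.
\item[(ii)] Let $x=(x',x'')\in E_I$, and let $\lambda'$ and $\lambda''$ be the weights
indexed by $I$ and by $I^*$. Inserting at the two branches of the node the canonical
invariant tensor of $V_\mu\otimes V_{\mu^*}$ induces an isomorphism
$$\VV_\lambda|_x\cong\bigoplus_{\mu\in\Lambda_\ell}
\VV_{\lambda',\mu}|_{x'}\otimes\VV_{\mu^*,\lambda''}|_{x''}.$$
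\end{itemize}
\end{theorem}

By (i) there is a morphism $f_\lambda$ from $\Mo{n}$ to a Grassmannian of quotients
of $A_\lambda$. The conformal blocks divisor $c_1(\VV_\lambda)$ is the pullback of the
Pl\"ucker class.

\begin{proposition}\label{prop:cb}
The morphism $f_\lambda$ factorizes along every boundary divisor.
\end{proposition}
\begin{proof}
Fix $E_I=M'\times M''$, and write $A'_\mu=A_{\lambda',\mu}$ and
$A''_\mu=A_{\mu^*,\lambda''}$. Let $\Lambda\subseteq\Lambda_\ell$ be the set of
weights $\mu$ for which both $\VV_{\lambda',\mu}$ and $\VV_{\mu^*,\lambda''}$ have
positive rank. Inserting the invariant tensors defines a linear map
$$\sigma:A_\lambda\to\bigoplus_{\mu\in\Lambda}A'_\mu\otimes A''_\mu.$$
It is surjective. Indeed, $A'_\mu$ is the multiplicity space of $V_{\mu^*}$ in
$V_{\lambda'}$, and $A''_\mu$ is that of $V_\mu$ in $V_{\lambda''}$. By Schur's
lemma $A_\lambda$ is the direct sum of the spaces $A'_\mu\otimes A''_\mu$ over all
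dominant weights $\mu$, and $\sigma$ is the projection onto some of the summands.

By Theorem~\ref{th:tuy}(ii), the quotient $A_\lambda\to\VV_\lambda|_x$ at a point
$x=(x',x'')$ of $E_I$ is the composition of $\sigma$, which does not depend on $x$,
with
$$\bigoplus_{\mu\in\Lambda}A'_\mu\otimes A''_\mu\to
\bigoplus_{\mu\in\Lambda}\VV_{\lambda',\mu}|_{x'}\otimes\VV_{\mu^*,\lambda''}|_{x''}.$$
Let $f'=\prod_{\mu\in\Lambda}f_{\lambda',\mu}$ and
$f''=\prod_{\mu\in\Lambda}f_{\mu^*,\lambda''}$, with images $X'$ and $X''$. Then
$f_\lambda|_{E_I}=\iota\circ(f'\times f'')$, where $\iota$ sends two collections of
quotients $A'_\mu\to Q'_\mu$ and $A''_\mu\to Q''_\mu$ to the quotient
$A_\lambda\to\bigoplus_\mu Q'_\mu\otimes Q''_\mu$.

It remains to see that $\iota$ is injective. Since $\sigma$ is surjective, the kernel
of the last quotient determines, for each $\mu\in\Lambda$, the kernel $W_\mu$ of
$A'_\mu\otimes A''_\mu\to Q'_\mu\otimes Q''_\mu$. As $Q''_\mu\neq0$, the kernel of
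$A'_\mu\to Q'_\mu$ is $\{v: v\otimes A''_\mu\subseteq W_\mu\}$. In the same way $W_\mu$
determines the kernel of $A''_\mu\to Q''_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $f$ be the product of the morphisms attached to the bundles that occur in $D$,
and let $X$ be its image. Then $D=f^*A$ for an ample $\mathbb Q$-divisor $A$ on $X$.
A product of morphisms that factorize along a boundary divisor again factorizes
along it. By Proposition~\ref{prop:cb} and Theorem~\ref{th:fact} we have
$f=h\circ\psi_\cS$, with $\cS$ strict and $h$ generically finite.

The divisor $h^*A$ is big and semiample on $P_\cS$. The factors of $P_\cS$ are
rational, so $h^*A$ is a sum of pullbacks of divisors $D_S$ on the factors, and each
$D_S$ is big and semiample. Conversely, any expression of this kind gives
$F_f=F_{\psi_\cS}$, so it determines $\cS$ by Lemma~\ref{lem:flat}(i). Finally
$\psi_\cS$ has connected fibers. Hence the morphism defined by a large and divisible
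multiple of $D$ is $\psi_\cS$ followed by the birational morphism defined by the same
multiple of $h^*A$.
\end{proof}

For extremal divisors a single forgetful map is enough, as in higher genus.

\begin{corollary}
A conformal blocks divisor that spans an extremal ray of $\Nef(\Mo{n})$ is either big
or the pullback of a big divisor by a single forgetful map.
\end{corollary}
\begin{proof}
The summands $\pi_S^*D_S$ are nef, and they are linearly independent because
$\psi_\cS$ is surjective. So there is only one.
\end{proof}

\begin{example}
Every non empty strict family $\cS$ occurs in Theorem~\ref{th:B}. Take
$\fg=\mathfrak{sl}_2$ and $\ell=1$, and put the non zero weight exactly on a set $Q$
of four markings. The resulting divisor is the pullback of a point by $\pi_Q$
\cite{Fa}. The sum of these divisors, over all $Q$ contained in a member of $\cS$, is
the pullback of an ample divisor on $P_\cS$.
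\end{example}

\section{Fibrations from Hodge theory}\label{sec:hodge}

For period maps we identify the general fiber by means of the monodromy. We refer to
\cite[Chapters 3 and 4]{FM} for the following facts.

Regard $N$ as a set of marked points on an oriented sphere $\Sigma$. Then
$\Pi=\pi_1(M_{0,n})$ is the pure mapping class group of $(\Sigma,N)$. A small loop
around $E_I$ corresponds to the Dehn twist about a simple closed curve separating $I$
from $I^*$. These twists are all conjugate in $\Pi$, and we call them \emph{twists of
type $I$}.

For $s\in N$ let $K_s\subset\Pi$ be the kernel of the homomorphism that forgets $s$.
By Birman's exact sequence, $K_s$ is the fundamental group of
$\Sigma\setminus\{s\}^*$ based at $s$: its elements push $s$ along loops. Conjugation
by a mapping class corresponds to the natural action on loops. For $|S|\geq3$, the
quotient of $\Pi$ by the subgroups $K_s$ with $s\notin S$ is $\pi_1(M_{0,S})$.

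An \emph{arc} is an embedded path that joins two marked points and avoids the others.
For an arc $\alpha$ from $s$ to $t$, let $T_\alpha$ be the twist about the boundary of
a thin neighbourhood of $\alpha$. Up to inversion, it is the push of $s$ around $t$
along $\alpha$, and also the push of $t$ around $s$. Its normal closure is
$K_s\cap K_t$. Given arcs from $s$ to all the other marked points but one, pairwise
disjoint away from $s$, their twists generate $K_s$.

\begin{lemma}\label{lem:group}
Let $\rho:\Pi\to G$ be a homomorphism that kills the twists of type $I$. Let
$a,b\in I$ and $c,d\in I^*$ be distinct. If $\rho(K_b)$, $\rho(K_c)$ and $\rho(K_d)$
have trivial centralizers in $G$, then $\rho(K_a)$ is trivial.
\end{lemma}
\begin{proof}
Cut $\Sigma$ into two closed discs $\Delta$ and $\Delta'$, with the points of
$I\cup\{c\}$ in the interior of $\Delta$ and the other marked points in the interior
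of $\Delta'$. Let $L\subseteq K_c$ be the group of pushes of $c$ along loops in
$\Delta$.

\begin{claim}
If $\alpha$ is an arc from a point $s\in I$ to $d$ that crosses $\partial\Delta$ once,
then $\rho([L,L])$ commutes with $\rho(T_\alpha)$.
\end{claim}
\begin{proof}[Proof of the Claim]
Put $\alpha_0=\alpha\cap\Delta$, and choose an arc $\beta$ from $s$ to $c$ in the
interior of $\Delta$, meeting $\alpha_0$ only at $s$. Let $V\subseteq K_s$ be the group
of pushes of $s$ along loops in $\alpha_0\cup\Delta'$. It contains $T_\alpha$. Let
$L_0\subseteq L$ be the group of pushes of $c$ along loops in the interior of $\Delta$
that avoid $\alpha_0$. Then $L$ is generated by $L_0$ and $T_\beta$. Moreover $L_0$
commutes with $V$, because their elements have disjoint supports.

Move the path $\beta\cup\alpha_0$ slightly off $s$, and let $\Delta''$ be a thin
neighbourhood of the union of the new path with $\Delta'$. This is a disc whose marked
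points are those of $I^*$. Joining it to $s$ by a short segment, we identify
$\pi_1(\Delta''\setminus I^*)$ with the subgroup of $K_s$ generated by $T_\beta$ and
$V$. The boundary loop, suitably oriented, is $z=T_\beta^{\pm1}v$, where $v\in V$ is a
loop around $\Delta'$. The twist about $\partial\Delta''$ is of type $I$, and it acts
on this subgroup as conjugation by $z^{\pm1}$. Since $\rho$ kills it, $\rho(z)$
centralizes $\rho(V)$. In particular $\rho(T_\beta)$ normalizes $\rho(V)$.

It follows that $\rho(L)$ normalizes $\rho(V)$, and acts on it through the cyclic
group generated by $\rho(T_\beta)$. Hence $\rho([L,L])$ centralizes $\rho(V)$.
\end{proof}

Choose arcs from $d$ to all the marked points other than $c$ and $d$, pairwise
disjoint away from $d$. We take those ending in $I^*$ inside $\Delta'$, so that their
twists commute with $L$, and those ending in $I$ crossing $\partial\Delta$ once. The
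twists of these arcs generate $K_d$. By the Claim, $\rho([L,L])$ centralizes
$\rho(K_d)$. So $\rho(L)$ is abelian.

Now take arcs $\beta_a$ and $\beta_b$ in $\Delta$, from $a$ and from $b$ to $c$,
meeting only at $c$. Their twists lie in $L$, so $\rho(T_{\beta_a})$ commutes with
$\rho(T_{\beta_b})$. Complete $\beta_b$ to a system of arcs from $b$ to all the marked
points other than $a$ and $b$, pairwise disjoint away from $b$, with the new arcs
disjoint from $\beta_a$. We see that $\rho(T_{\beta_a})$ centralizes $\rho(K_b)$, hence
is trivial. Therefore $\rho$ kills $K_a\cap K_c$, which contains $[K_a,K_c]$. Thus
$\rho(K_a)$ centralizes $\rho(K_c)$, and so it is trivial.
\end{proof}

From Hodge theory we need the following results.

\begin{theorem}\label{th:hodge}
Consider a polarized integral variation of Hodge structure on a smooth connected
quasi-projective variety $W$, with monodromy group $\Gamma$ and period map
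$\Phi:W\to\Gamma\backslash\mathbb D$.
\begin{itemize}
\item[(i)] {\rm(\cite[\S4.2]{De}, \cite[\S7]{Sc})} The Zariski closure of $\Gamma$ has
semisimple Lie algebra. The map $\Phi$ is constant if and only if $\Gamma$ is finite.
\item[(ii)] {\rm(\cite[\S9]{Gr})} Take a smooth compactification of $W$ with simple
normal crossing boundary, and remove the boundary components with local monodromy of
infinite order. Then $\Phi$ extends to a proper holomorphic map on the remaining open
set.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:D}]
Let $\Gamma$ be the monodromy group, $G$ its Zariski closure over $\mathbb C$, and
$\fg$ the Lie algebra of $G$, which is semisimple. The group $\Pi$ acts on $\fg$
through the adjoint representation.

Let $U\subseteq\Mo{n}$ be the open set of Theorem~\ref{th:hodge}(ii), and let
$p:U\to Y$ be the connected part of the Stein factorization of the extended period
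map. Remove from $Y$ a proper analytic subset, so that the remaining set $Y_0$ is
smooth and both $p$ and its restrictions to the boundary strata are submersions over
$Y_0$. A fiber $F$ over $Y_0$ is a compact connected submanifold of $\Mo{n}$, hence
projective, and it is transverse to all strata. The map
$p^{-1}(Y_0)\cap M_{0,n}\to Y_0$ is a topological fiber bundle with connected fiber
$F\cap M_{0,n}$. Its total space is the complement of a proper analytic subset of
$M_{0,n}$, so its fundamental group maps onto $\Pi$. Consequently the image $\Pi_F$ of
$\pi_1(F\cap M_{0,n})$ is a normal subgroup of $\Pi$.

The image of $\Pi_F$ in $\Gamma$ is finite by Theorem~\ref{th:hodge}(i). Being normal,
it is centralized by the identity component of $G$. So $\Pi_F$ acts trivially on
$\fg$. If $E_I$ meets $F$, then $\Pi_F$ contains a small loop around $E_I$, by
transversality. Therefore the twists of type $I$ act trivially on $\fg$.

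Write $\fg$ as a direct sum of minimal non zero $\Pi$-stable ideals. For one of them,
$\fh$, let $\rho:\Pi\to\Aut(\fh)$ be the action, and put
$$S(\fh)=\{s\in N\ :\ \rho(K_s)\neq1\}.$$
The Zariski closure of $\rho(\Pi)$ contains the identity component $\Aut(\fh)^\circ$.
In particular $\rho$ is not trivial, so $|S(\fh)|\geq4$, and $\rho$ factors through
$\pi_1(M_{0,S(\fh)})$.

Let $s\in S(\fh)$. As $K_s$ is normal, the Lie algebra of the Zariski closure of
$\rho(K_s)$ is a $\Pi$-stable ideal of $\fh$. If it were zero, $\rho(K_s)$ would be
finite and centralized by $\Aut(\fh)^\circ$. This is impossible, since
$\Aut(\fh)^\circ$ has trivial centralizer in $\Aut(\fh)$. So the ideal is $\fh$, and
$\rho(K_s)$ has trivial centralizer. By Lemma~\ref{lem:group}, no boundary divisor
meeting $F$ splits $S(\fh)$. Hence $\pi_{S(\fh)}$ maps $F$ into an affine variety, and
so contracts it.

Let $\cT$ be the family of the sets $S(\fh)$, and let $\cS=\overline\cT$. Take $F$
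through a general point, and let $F'=F_{\psi_\cT}=F_{\psi_\cS}$ pass through the same
point. We have shown that $F\subseteq F'$. Conversely, $\pi_1(F'\cap M_{0,n})$ maps
trivially to every $\pi_1(M_{0,S(\fh)})$, so it acts trivially on $\fg$. The adjoint
representation of $G$ has finite kernel, so the monodromy on $F'\cap M_{0,n}$ is
finite. By Theorem~\ref{th:hodge}(i) the period map is constant there. Thus $F=F'$,
and $F'$ is a whole fiber of $\psi_\cS$ by Corollary~\ref{cor:descent}. This proves
the first statement, the uniqueness of $\cS$ coming from Lemma~\ref{lem:flat}(i).

For the second statement, let $f$ be the morphism in question and take the variation
given by the first cohomology of the family. A principally polarized abelian variety
is determined by its polarized Hodge structure, and so is a curve, by Torelli's
theorem. Hence $F_f=F_{\psi_\cS}$, and $f$ is of forgetful type by
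Corollary~\ref{cor:type}.
\end{proof}

\begin{remark}
Every family of smooth curves of genus at least two, or of principally polarized
abelian varieties, over $M_{0,n}$ gives a morphism as in Theorem~\ref{th:D}, by the
extension theorems of \cite{dJO} and \cite{Bo}. The first statement also applies to
the direct image of a variation defined on a finite \'etale cover of $M_{0,n}$, such
as a Hurwitz space.
\end{remark}

\end{document}
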